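\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{caution}[theorem]{Caution}
\numberwithin{equation}{section}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\Db}{\operatorname{D}^{\operatorname{b}}}
\newcommand{\mf}{\operatorname{mf}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bd}{\mathbf{d}}

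\begin{document}

\title{Derived Categories of Non-Abelian Berglund-H\"ubsch Mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When Berglund-H\"ubsch mirror symmetry is extended to groups that permute the variables, one linear group can have many presentations, each with its own mirror. For Fermat polynomials of any weights and in any number of variables, we prove that all of these mirrors are derived equivalent once each is twisted by the spin class of its permutation group. The twist cannot be omitted, and the mirrors can lie in arbitrarily many birational classes. The equivalences come from symplectic parallel transport, and they extend along the Dwork pencil.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first mirror pairs, found by Greene and Plesser in 1990, were quotients of a Fermat hypersurface by two dual groups of diagonal matrices \cite{GP}. Berglund and H\"ubsch \cite{BH}, and later Krawitz \cite{Kr}, enlarged the supply of polynomials but kept the groups diagonal. In their construction, deformation equivalent Calabi-Yau orbifolds can be assigned different mirrors. Homological Mirror Symmetry predicts that the derived category does not notice the difference, because the Fukaya category of the original orbifold is unchanged by deformation.

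For diagonal groups this is now well understood. Borisov, Clarke, Kelly, and Shoemaker showed that the various mirrors are birational. Favero and Kelly \cite{FK} then proved that they are derived equivalent when the ambient toric variety is Gorenstein, and with Doran they treated further toric constructions \cite{DFK}. In these results the mirrors are connected by variations of a GIT quotient.

Diagonal groups are not the only ones with mirrors. Aspinwall and Morrison \cite{AM} and Stapledon \cite{St} divided both members of a mirror pair by permutations of the coordinates. Takahashi proposed a general rule, developed by Ebeling and Gusein-Zade \cite{EG}: if $H$ is diagonal and $S$ permutes the variables, then $H\rtimes S$ should be dual to $H^T\rtimes S$. These are the Berglund-H\"ubsch-Henningson-Takahashi (BHHT) mirrors. Their Euler characteristics and state spaces are compared in \cite{EG, PWW, BI}. The rule is known to fail for some $S$, the basic example being the Klein four-group.

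Permutations bring a new source of multiple mirrors. Takahashi's rule treats $H$ and $S$ very differently, yet the splitting of a linear group into a diagonal part and a permutation part depends on a basis. For instance, the discrete Fourier transform turns a cyclic permutation into a diagonal matrix. Such a change of basis alters even the order of the dual group, and it does not preserve the torus.

In this paper we show that the resulting mirrors are nevertheless derived equivalent, after a sign correction which we determine. They need not be birational, so we cannot connect them by flops. Instead, we construct the equivalences on the symplectic side and carry them across the mirror.

\subsection{Precise Results}

Varieties are defined over $\C$. Fix integers $d_1,\dots,d_n\geq 2$ and set
\[
F=x_1^{d_1}+\cdots+x_n^{d_n},\qquad q_i=1/d_i.
\]
This polynomial is its own transpose. Call $\Gamma=H\rtimes S\subseteq SL_n$ \newterm{admissible} if $H$ consists of diagonal symmetries of $F$ and $S$ of permutations preserving $F$. Call two admissible groups \newterm{conjugate} if they are conjugate by an element of $GL_n$ which preserves the weights $q_i$. In that case the orbifolds $(F,\Gamma)$ and $(F,\Gamma')$ are deformation equivalent.

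\begin{question}
How are the BHHT mirrors of conjugate groups related?
\end{question}

Put $\Gamma^T=H^T\gm\rtimes S$, where $\gm$ acts with weights proportional to the $q_i$. The mirror category is the category $\mf(F,\Gamma^T)$ of equivariant matrix factorizations. When $\sum q_i=1$, the mirror orbifold is
\[
Z_\Gamma=\left[\frac{\{F=0\}\setminus\{0\}}{\Gamma^T}\right].
\]
Let $w_S\in H^2(S,\C^\times)$ be the class of the double cover of $S\subseteq SO(n)$ induced by $\op{Spin}(n)$. We use it as discrete torsion on the mirror.

\begin{theorem}[=Theorem~\ref{thm: main}]\label{intro main}
If $\Gamma=H\rtimes S$ and $\Gamma'=H'\rtimes S'$ are conjugate admissible groups, then
\[
\mf(F,\Gamma^T,w_S)\cong\mf(F,(\Gamma')^T,w_{S'}).
\]
If $\sum q_i=1$, then $\Db(Z_\Gamma,w_S)\cong\Db(Z_{\Gamma'},w_{S'})$.
\end{theorem}

The class $w_S$ is trivial if the Sylow $2$-subgroups of $S$ are cyclic, for example if $|S|$ is odd. It is nontrivial for the Klein four-group, and the first equivalence is false without it (see Section~\ref{sec: sign}). In the Calabi-Yau setting of \cite{FK}, if $S'$ is trivial, then the main theorem of that paper allows us to replace $Z_{\Gamma'}$ by the mirror of any $H'$-invariant invertible polynomial with the same weights. We do not treat chain or loop polynomials with a nontrivial permutation group.

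The equivalences deform. Suppose that $d_i=n$ for all $i$ and that $H$ contains the scalar $J=e^{2\pi i/n}$. Define $Z_{\Gamma,\psi}$ in the same way as $Z_\Gamma$, using the polynomial $F+\psi x_1\cdots x_n$.

\begin{theorem}[=Theorem~\ref{thm: pencils}]
Let $d_i=n\geq5$, and let $\Gamma,\Gamma'$ be conjugate admissible groups containing $J$. There is an $n$-th root of unity $\zeta$ such that
\[
\Db(Z_{\Gamma,\psi},w_S)\cong\Db(Z_{\Gamma',\zeta\psi},w_{S'})
\]
for all but finitely many $\psi\in\C$.
\end{theorem}

The last result measures how far these equivalences are from birational geometry.

\begin{theorem}[=Theorem~\ref{thm: birational}]
Let $r\geq 2$ and $d_i=n=3^r$. There are $r+1$ mutually conjugate admissible groups whose mirrors are Calabi-Yau orbifolds that are derived equivalent, with no twist, and pairwise non-birational.
\end{theorem}

The closest earlier results are those of \cite{FK} and the Homological Mirror Symmetry theorem of Futaki and Ueda for $F$ with no group \cite{FU}. The principle that paths in the complex moduli space give equivalences on the mirror goes back to Kontsevich and to Seidel and Thomas \cite{ST}. We implement it with the partially wrapped Fukaya categories of Ganatra, Pardon, and Shende \cite{GPS}. The skeleton we use is Pham's join \cite{Ph}; skeleta were brought to Berglund-H\"ubsch mirror symmetry by Gammage \cite{Ga}. Our task is to make this picture equivariant. A rigidity property reduces this to following finitely many objects and computing one class in group cohomology, which we do by varying the exponents $d_i$.

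\subsection{Plan of the Paper}

Section~\ref{sec: background} recalls the BHHT construction and attaches a cohomology class to a functor that commutes with a group action up to isomorphism.

Section~\ref{sec: sing} expresses every mirror category in terms of a single category of singularities $\B$, and shows that $\B$ is rigid.

Section~\ref{sec: stops} realizes $\B$ as a Fukaya category and proves that this category is equivariantly constant as the polynomial varies.

Section~\ref{sec: main} proves the three theorems and ends with an example.

\section{Background}\label{sec: background}

\subsection{BHHT Mirror Symmetry}

Write $\bd=(d_1,\dots,d_n)$. Let $D=\prod\mu_{d_i}$ be the group of diagonal symmetries of $F$ and let $D^+=D\cap SL_n$. Let $\Sigma^+$ be the group of even permutations preserving $\bd$, and set
\[
M=D^+\rtimes\Sigma^+\subseteq SU(n).
\]
The admissible groups are the subgroups of $M$ of the form $H\rtimes S$ with $H\subseteq D^+$ and $S\subseteq\Sigma^+$. We add a subscript $\bd$ when the exponents vary, and a subscript $N$ when all of them equal $N$.

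The maximal grading of $F$ is by the group
\[
L=\langle\vec x_1,\dots,\vec x_n,\vec c\ \mid\ d_i\vec x_i=\vec c\,\rangle.
\]
Fix a sign $\epsilon$, and let $e:L\to D$ send $\vec x_j$ to the matrix with $\exp(2\pi i\epsilon q_j)$ in position $j$ and $1$ elsewhere on the diagonal. Its kernel is $\Z\vec c$, and it maps the torsion subgroup of $L$ isomorphically onto $D^+$. Denote the inverse isomorphism by $\ell$.

\begin{caution}
The sign $\epsilon$ records an orientation convention and is chosen in the proof of Proposition~\ref{prop: HMS}. The subgroups $\ell(H)\subseteq L$ do not depend on it.
\end{caution}

The dual of $H\subseteq D^+$ is
\[
H^T=\left\{\big(e^{2\pi i a_jq_j}\big)_j\ \middle|\ \textstyle\prod_j x_j^{a_j}\text{ is $H$-invariant}\right\}.
\]
Equivalently, $H^T$ is the annihilator of $\ell(H)$ in $D\subseteq\op{Hom}(L,\gm)=D\gm$. Since $\ell(H)$ is torsion, $\gm$ also annihilates it, and so
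\begin{equation}\label{eq: dual}
H^T\gm=\op{Hom}(L/\ell(H),\gm).
\end{equation}
Let $\widetilde S\subseteq\op{Spin}(n)$ be the preimage of $S$. A $w_S$-twisted sheaf or factorization is an $(H^T\gm\rtimes\widetilde S)$-equivariant one on which the kernel of $\widetilde S\to S$ acts by $-1$.

\subsection{Group Actions on Categories}

Let $k$ be $\R$ or $\C$. We consider $k$-linear dg (or $A_\infty$) categories up to Morita equivalence. Functors are quasi-functors and group actions are homotopy coherent. If a finite group $\Gamma$ acts on $\mathcal C$ and $\alpha\in H^2(\Gamma,k^\times)$, then $\mathcal C^{\Gamma,\alpha}$ denotes the category of $\alpha$-twisted equivariant objects.

\begin{definition}
Suppose $\Gamma$ acts on $\mathcal C$ and $\mathcal C'$. A functor $P:\mathcal C\to\mathcal C'$ is \newterm{projectively equivariant} if $\op{Ext}^0(P,P)=k$ and there are isomorphisms $u_g:Pg\to gP$ for all $g\in\Gamma$. The isomorphism $u_{gh}$ differs from the composite of $u_g$ and $u_h$ by a scalar. These scalars form a cocycle, whose class we denote by
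\[
o(P)\in H^2(\Gamma,k^\times).
\]
\end{definition}

The class is independent of the $u_g$ and is trivial when $P$ is equivariant. It satisfies $o(QP)=o(Q)o(P)$ whenever all three terms are defined.

\begin{lemma}\label{lem: twist}
If $P$ is a projectively equivariant equivalence with $\op{Ext}^{<0}(P,P)=0$, then $\mathcal C^{\Gamma,\alpha}\cong(\mathcal C')^{\Gamma,\alpha\, o(P)}$ for every $\alpha$.
\end{lemma}

\begin{proof}
After we twist the action on $\mathcal C'$ by the cocycle, the $u_g$ become compatible with multiplication. The higher homotopy groups of the space of functors at $P$ are the negative self-extensions of $P$ \cite{To}. These vanish, so no further coherence is required and $P$ is an equivariant equivalence.
\end{proof}

Every class that occurs below has order at most two, so the choice between $o(P)$ and its inverse will not matter.

\section{Categories of Singularities}\label{sec: sing}

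Let $\B=\B_\bd$ be the category of $L$-graded matrix factorizations of $F$ over $k$. It is also the $L$-graded category of singularities of $k[x_1,\dots,x_n]/(F)$, and we write $k(l)$ for the twists of the residue field. Recall that $(\vec c\,)\cong[2]$. The group $M$ acts on $\B$: an element $h\in D^+$ acts by the twist $(\ell(h))$, and $\Sigma^+$ permutes the variables. This action is defined over $\R$.

\begin{proposition}\label{prop: LGCY}
Let $k=\C$ and let $\Gamma=H\rtimes S$ be admissible. Then
\[
\B^{\Gamma,w_S}\cong\mf(F,\Gamma^T,w_S).
\]
If $\sum q_i=1$, this category is equivalent to $\Db(Z_\Gamma,w_S)$.
\end{proposition}

\begin{proof}
An $L$-graded module with compatible isomorphisms to its twists by $\ell(H)$ is the same as an $L/\ell(H)$-graded module. By \eqref{eq: dual}, this gives $\B^H\cong\mf(F,H^T\gm)$. Now take twisted $S$-equivariant objects.

The second statement is Orlov's theorem \cite{Or} with a finite group added. The group $H^T\gm\rtimes\widetilde S$ acts on $\mathbb A^n\times\mathbb A^1_u$ preserving $uF$, and the weights of its central subgroup $\gm$ sum to zero. By \cite{BFK}, the factorization categories of $\{u\neq0\}$ and $\{x\neq0\}$ are equivalent. The former is the category of equivariant factorizations of $F$. The latter is the equivariant derived category of $\{F=0\}\setminus\{0\}$, by the theorem of Isik, Shipman, and Hirano \cite[Proposition 4.8]{Hi}. Finally, restrict to the summands on which the kernel of $\widetilde S\to S$ acts by $-1$.
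\end{proof}

The last equivalence is defined by a condition on $\gm$-weights. It therefore commutes with twists by torsion characters, and with the diagonal and permutation symmetries that normalize the group.

Let $R$ be the tensor product of the path algebras of the linearly oriented quivers $A_{d_1-1},\dots,A_{d_n-1}$. It is the incidence algebra of a product of chains.

\begin{theorem}[Futaki-Ueda]\label{thm: FU}
There is an equivalence $\B\cong\op{Perf}R$ under which the objects $k(\sum a_i\vec x_i)$ with $2-d_i\leq a_i\leq0$ are the simple modules. In particular, external tensor product identifies $\B$ with the tensor product of the corresponding categories in one variable.
\end{theorem}

\begin{proof}
This is \cite[Theorem 1.2 and Section 4]{FU}, where these objects are shown to generate and their dg endomorphism algebra is computed. The argument is valid over $\R$.
\end{proof}

\begin{lemma}\label{lem: rigid}
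We have $HH^0(\B)=k$ and $HH^{<0}(\B)=0$. An autoequivalence of $\B$ which sends each $k(l)$ to a shift of itself is isomorphic to a shift functor.
\end{lemma}

\begin{proof}
The first statement holds because $R$ is an ordinary algebra with center $k$.

Simple modules at adjacent vertices of the Hasse diagram have extensions in degree one only, and the diagram is connected. Hence the autoequivalence shifts all simple modules by the same amount, which we may assume is zero. It then preserves the category of modules, so it is given by an invertible bimodule. As $R$ is basic and the simple modules are fixed, this bimodule comes from an automorphism of $R$ which fixes the vertex idempotents. Such an automorphism multiplies the basis element indexed by $a\leq b$ by a scalar $t_{ab}$, with $t_{ab}t_{bc}=t_{ac}$. The poset has a least element $0$, so $t_{ab}=t_{0b}/t_{0a}$ and the automorphism is inner.
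\end{proof}

We will also need to change the exponents. Suppose that every $d_i$ divides $N$. The substitution $x_i=y_i^{N/d_i}$ gives inclusions $L_\bd\subseteq L_N$ and $M_\bd\subseteq M_N$, and it identifies $k[x]$ with the part of $k[y]$ whose degrees lie in $L_\bd$. Taking this part of a graded module defines an $M_\bd$-equivariant functor
\[
\pi:\B_N\to\B_\bd .
\]
It sends $k(l)$ to $k(l)$ if $l\in L_\bd$, and to zero otherwise.

\begin{lemma}\label{lem: quotient}
The functor $\pi$ is the quotient by the subcategory $\mathcal N$ generated by the $k(l)$ with $l\notin L_\bd$.
\end{lemma}

\begin{proof}
Extension of scalars $\pi^*$ is left adjoint to $\pi$, and $\pi\pi^*\cong\op{id}$. Thus $\pi$ is the quotient by its kernel, which is the right orthogonal of $\pi^*\B_\bd$ and contains $\mathcal N$. For $l\in L_\bd$, the module $\pi^*k(l)$ has composition factors $k(l-\sum a_i\vec y_i)$ with $0\leq a_i<N/d_i$. All but $k(l)$ lie in $\mathcal N$. Therefore $\mathcal N$ and $\pi^*\B_\bd$ generate $\B_N$, and $\mathcal N$ is the whole kernel.
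\end{proof}

\section{Stops on Affine Space}\label{sec: stops}

Give $\C^n$ its standard symplectic form $\omega$ and the radial Liouville form $\lambda$, so that
\[
\omega(u,v)=\op{Im}\textstyle\sum\bar u_jv_j,\qquad\lambda_z(v)=\omega(z/2,v).
\]
A \newterm{stop} is a closed subset $\mathfrak f$ of the sphere at infinity; we identify it with the cone over it. Let $\W(\mathfrak f)$ be the partially wrapped Fukaya category of $(\C^n,\mathfrak f)$ with real coefficients, graded by $dz_1\wedge\cdots\wedge dz_n$. We use the following properties from \cite{GPS}.

\begin{enumerate}[(W1)]
\item An inclusion $\mathfrak f\supseteq\mathfrak f'$ gives a pushforward functor $\W(\mathfrak f)\to\W(\mathfrak f')$. The categories and these functors are canonical. In particular, a finite subgroup of $SU(n)$ which preserves the stops acts on the categories, and pushforward is equivariant.
\item If $\mathfrak f$ is mostly Legendrian, then $\W(\mathfrak f)$ is generated by the disks linking its smooth Legendrian points \cite[Theorem 1.13]{GPS}.
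\item There is a fully faithful K\"unneth functor $\W(\mathfrak f)\otimes\W(\mathfrak g)\to\W(\mathfrak f\times\mathfrak g)$, where $\mathfrak f\times\mathfrak g$ is the product of cones. It takes pairs of linking disks to linking disks \cite[Theorem 1.5, and Corollary 1.18 with its proof]{GPS}.
\item If $\mathfrak f\setminus\mathfrak f'$ is mostly Legendrian, then pushforward is the quotient by the linking disks of $\mathfrak f\setminus\mathfrak f'$. This is the stop removal theorem of \cite{GPS}.
\end{enumerate}

Let $\mathcal U$ be the space of polynomials $f$ which have degree $1$ for the weights $q_i$ and an isolated critical point. We attach a stop to each $f\in\mathcal U$.

Model the sphere at infinity by the ellipsoid $E=\{\rho=1\}$, where $\rho=\frac12\sum q_j|z_j|^2$. The Reeb field of $\lambda|_E$ is $\xi=(iq_jz_j)_j$, and $\xi f=if$. So the \newterm{page}
\[
P_f=\{z\in E\mid f(z)\in\R_{>0}\}
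\]
is a hypersurface transverse to $\xi$, and $\omega$ is nondegenerate on it. Write $\partial f=(\partial f/\partial z_j)_j$ and $\theta f=\sum z_j\,\partial f/\partial z_j$. Along $P_f$ consider the vector field
\begin{equation}\label{eq: Y}
Y=-\overline{\partial f}+b\,\xi+\tfrac12 f z,\qquad b=-\tfrac12\op{Im}\theta f.
\end{equation}
Euler's identity gives $Y\rho=0$, and the choice of $b$ makes
\begin{equation}\label{eq: Yf}
Yf=-|\partial f|^2+\tfrac12f\op{Re}\theta f
\end{equation}
real. Thus $Y$ is tangent to $P_f$. Moreover,
\[
\iota_Y\omega=-d\op{Im}f-b\,d\rho+f\lambda
\]
restricts to $f\lambda$ on $P_f$. Hence $Y/f$ is the Liouville field of the page.

Since $\partial f$ does not vanish on $E$, there is a $\delta_0>0$ such that \eqref{eq: Yf} is negative wherever $0<f\leq\delta_0$. We can choose $\delta_0$ locally uniformly in $f$. For $\delta\leq\delta_0$, the set $P_f^\delta=P_f\cap\{f\geq\delta\}$ is then a Liouville domain. Its \newterm{core} $\mathfrak c_f$ consists of the points whose forward orbit under $Y$ stays in $P_f^\delta$. It does not depend on $\delta$.

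The core can jump as $f$ varies, so we thicken it. For $0<\delta\leq\delta_0$ and $0<\eta<\pi$, put
\[
N_f(\delta,\eta)=\{z\in E\mid|f(z)|\geq\delta,\ |\arg f(z)|\leq\eta\}.
\]

\begin{lemma}\label{lem: thick}
The pushforward $\W(N_f(\delta,\eta))\to\W(\mathfrak c_f)$ is an equivalence.
\end{lemma}

\begin{proof}
This is a form of the comparison between a Liouville hypersurface and its core \cite[Section 1.1]{GPS}; we recall the argument. The Reeb flow identifies $N=N_f(\delta,\eta)$ with $P_f^\delta\times[-\eta,\eta]$, with contact form $\lambda|_{P_f}+d\tau$. The contact vector field $-(Y/f+\tau\partial_\tau)$ points into $N$. Extend it to $E$ and let $\varphi_s$ be its flow. The sets $\varphi_s(N)$, $s\geq0$, decrease to $\mathfrak c_f$.

Compose the pushforward $\W(N)\to\W(\varphi_sN)$ with the isomorphism induced by $\varphi_s^{-1}$. On cohomology the result is isomorphic to the identity, because the maps $\varphi_t^{-1}$, $0\leq t\leq s$, move Lagrangians within the complement of $N$. So each of these pushforwards is an equivalence. By compactness, a Lagrangian or a wrapping that avoids $\mathfrak c_f$ avoids $\varphi_sN$ for large $s$. The lemma follows by passing to the direct limit.
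\end{proof}

\begin{proposition}\label{prop: transport}
Let $\Gamma\subseteq SU(n)$ be a finite group preserving the weights, and let $f_0,f_1\in\mathcal U$ be $\Gamma$-invariant. There is a $\Gamma$-equivariant equivalence $\W(\mathfrak c_{f_0})\cong\W(\mathfrak c_{f_1})$.
\end{proposition}

\begin{proof}
The set $\mathcal U^\Gamma$ is Zariski open in a complex vector space, hence connected. It therefore suffices to compare $f$ with a nearby $g$. Write $N_f^j=N_f(\delta_0/j,\,j/2)$. If $g$ is close enough to $f$, then
\[
N_g^4\supseteq N_f^3\supseteq N_g^2\supseteq N_f^1 .
\]
These stops are $\Gamma$-invariant, so we obtain three composable equivariant functors. By Lemma~\ref{lem: thick}, the composite of the first two and the composite of the last two are equivalences. Hence all three are equivalences, and one more application of Lemma~\ref{lem: thick} finishes the proof.
\end{proof}

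We now compute the category for $f=F$. Let
\[
\Lambda=\Lambda_\bd=\{z\in\C^n\mid z_j^{d_j}\in\R_{\geq0}\text{ for all }j\}=\bigcup_{h\in D}h\cdot\R_{\geq0}^n .
\]

\begin{lemma}\label{lem: core}
The core $\mathfrak c_F$ equals $\Lambda\cap E$.
\end{lemma}

\begin{proof}
Write $z_j^{d_j}=u_j+iv_j$. On the page we have $\sum u_j=F$, $\sum v_j=0$, and $b=-\frac12\sum d_jv_j$. Along the flow of $Y$,
\begin{equation}\label{eq: flow}
\dot u_j=-d_j^2|z_j|^{2d_j-2}-bv_j+\tfrac12d_jFu_j,\qquad
\dot v_j=bu_j+\tfrac12d_jFv_j .
\end{equation}
On $\Lambda$ we have $b=0$, and \eqref{eq: Y} is tangent to each orthant $h\cdot\R^n_{\geq0}$ and to its faces. So $\Lambda\cap E$ is a compact subset of $P_F$, invariant under the flow in both directions. It therefore lies in the core.

Conversely, take an orbit which stays in $P_F^\delta$ for all positive time. From \eqref{eq: Y} and \eqref{eq: Yf},
\[
Y\big(\tfrac14|z|^2-\log F\big)=\frac1F\,\big|\overline{\partial F}-\tfrac12Fz\big|^2 .
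\]
The function on the left is bounded and nondecreasing along the orbit, so the right side vanishes on the limit set. Where it vanishes we have $d_j\bar z_j^{d_j}=\frac12F|z_j|^2$. Thus the limit set lies in $\Lambda$, and $\sum|u_j|-F$ tends to zero along the orbit.

Set $\nu=\sum|v_j|$. Since $\sum v_j=0$, we have $2|b|\leq\sum(d_j-2)|v_j|$. By \eqref{eq: flow}, at almost all large times,
\[
\dot\nu\ \geq\ \frac12\sum_j|v_j|\Big(d_jF-(d_j-2)\sum_m|u_m|\Big)\ \geq\ \frac\delta2\,\nu .
\]
As $\nu$ is bounded, it vanishes at all large times. Then $\dot u_j\leq\frac12d_jFu_j$, so a negative $u_j$ would be unbounded. The orbit therefore meets $\Lambda$, and by invariance it is contained in $\Lambda$.
\end{proof}

For $h\in D$, let $\Delta_h$ be the disk linking the open cell $h\cdot\R^n_{>0}$. It is an object of $\W(\Lambda)$, well defined up to isomorphism and shift.

\begin{proposition}\label{prop: HMS}
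Let $k=\R$. There is an equivalence $\Xi=\Xi_\bd:\W(\Lambda)\to\B$ which sends $\Delta_{e(l)}$ to a shift of $k(l)$ for every $l\in L$. It is projectively equivariant for $M$.
\end{proposition}

\begin{proof}
For $n=1$ we have the Fukaya category of a disk with $d$ stops, which is the derived category of $A_{d-1}$ (see \cite[Section 3]{HKK}). Up to shift, $d-1$ consecutive linking arcs are the simple modules, and the remaining arc is the indecomposable module of dimension $(1,\dots,1)$. The objects $k(j)$, $j\in\Z/d$, have the same description, by Theorem~\ref{thm: FU} and the filtration of $k[x]/(x^d)$ by powers of $x$. This gives the first statement for $n=1$ and a suitable $\epsilon$. That sign depends only on the direction of wrapping, and not on $d$.

In general $\Lambda$ is a product of $n$ such cones. The first statement then follows from (W2), (W3), and Theorem~\ref{thm: FU}.

Let $g=h_0\sigma\in M$. Up to shift, $g$ sends $\Delta_h$ to $\Delta_{h_0\sigma(h)}$, and it sends $k(l)$ to $k(\ell(h_0)+\sigma l)$. So $g^{-1}\Xi g\,\Xi^{-1}$ sends each $k(l)$ to a shift of itself. Lemma~\ref{lem: rigid} gives $\Xi g\cong g\,\Xi[m]$ for some $m$. Since $g$ has finite order, $m=0$.
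\end{proof}

\section{Derived Equivalence of BHHT Mirrors}\label{sec: main}

\begin{theorem}\label{thm: main}
Let $\Gamma=H\rtimes S$ and $\Gamma'=H'\rtimes S'$ be conjugate admissible groups. Then $\mf(F,\Gamma^T,w_S)\cong\mf(F,(\Gamma')^T,w_{S'})$. If $\sum q_i=1$, then $\Db(Z_\Gamma,w_S)\cong\Db(Z_{\Gamma'},w_{S'})$.
\end{theorem}

\begin{proof}
Combine Proposition~\ref{prop: LGCY} with Propositions~\ref{prop: conj} and~\ref{prop: sign} below.
\end{proof}

\subsection{Conjugate Groups}

The symplectic and algebraic actions of $M$ differ by the class
\[
\kappa=\kappa_\bd:=o(\Xi_\bd)\in H^2(M,\R^\times)=H^2(M,\{\pm1\}).
\]
We worked over $\R$ in order to know that this class takes values in $\{\pm1\}$. We keep the same name for its restrictions and for its image in $H^2(M,\C^\times)$.

\begin{proposition}\label{prop: conj}
Let $k=\C$ and let $\Gamma,\Gamma'$ be conjugate. There is an autoequivalence $\Psi$ of $\B$ which carries the $\kappa$-twisted action of $\Gamma$ to the $\kappa$-twisted action of $\Gamma'$. In particular, $\B^{\Gamma,\kappa}\cong\B^{\Gamma',\kappa}$.
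\end{proposition}

\begin{proof}
Let $a\Gamma a^{-1}=\Gamma'$, where $a$ preserves the weights. Both groups are unitary, so $a^*a$ commutes with $\Gamma$. After replacing $a$ by a scalar multiple of $a(a^*a)^{-1/2}$, we may assume that $a\in SU(n)$. Use $a$ to identify $\Gamma$ with $\Gamma'$.

The polynomials $F$ and $F\circ a$ both lie in $\mathcal U^\Gamma$. By Proposition~\ref{prop: transport} and Lemma~\ref{lem: core}, we get an equivariant equivalence
\[
\Phi:\W(\Lambda)=\W(\mathfrak c_F)\cong\W(\mathfrak c_{F\circ a})\xrightarrow{\ a\ }\W(\mathfrak c_F)=\W(\Lambda),
\]
where $\Gamma$ acts on the source and $\Gamma'$ on the target. Put $\Psi=\Xi\,\Phi\,\Xi^{-1}$. Then $o(\Psi)=\kappa|_{\Gamma'}\cdot(\kappa|_\Gamma)^{-1}$. Extend scalars to $\C$ and apply Lemmas~\ref{lem: twist} and~\ref{lem: rigid}.
\end{proof}

\subsection{The Sign}\label{sec: sign}

It remains to identify $\kappa$. This can be done without computing any signs in Floer theory.

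\begin{proposition}\label{prop: sign}
The image of $\kappa$ in $H^2(M,\C^\times)$ is the pullback of $w_{\Sigma^+}$.
\end{proposition}

\begin{proof}
If $n\leq2$, then $M$ is cyclic and $H^2(M,\C^\times)=0$. Assume that $n\geq3$.

\smallskip
\textbf{Step 1: if every $d_i$ divides $N$, then $\kappa_\bd$ is the restriction of $\kappa_N$.}

We have $\Lambda_\bd\subseteq\Lambda_N$. The pushforward $p:\W(\Lambda_N)\to\W(\Lambda_\bd)$ is $M_\bd$-equivariant, and by (W4) it is the quotient by the $\Delta_h$ with $h\notin D_\bd$. By Lemma~\ref{lem: quotient}, the functors $\Xi_\bd\,p$ and $\pi\,\Xi_N$ are quotients by the same subcategory. So they differ by an autoequivalence of $\B_\bd$. This autoequivalence fixes each $k(l)$ up to shift, and hence is a shift by Lemma~\ref{lem: rigid}.

Precomposition with a quotient functor is fully faithful, so these functors have only scalar endomorphisms. Since $p$ and $\pi$ are equivariant,
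\[
\kappa_\bd=o(\Xi_\bd\,p)=o(\pi\,\Xi_N)=\kappa_N|_{M_\bd}.
\]

\smallskip
\textbf{Step 2: $\kappa_N$ is pulled back from the alternating group $\mathfrak A_n$.}

Let $\widetilde M$ be the central extension of $M_{4N}=D^+_{4N}\rtimes\mathfrak A_n$ by $\{\pm1\}$ with class $\kappa_{4N}$. For $x\in D^+_{4N}$, choose a lift $\tilde x$ and set $s(x)=\tilde x^4$. This does not depend on the lift, and $s$ commutes with conjugation by $\widetilde M$. It is a homomorphism, because
\[
(\tilde x\tilde y)^4=\tilde x^4\tilde y^4[\tilde y,\tilde x]^6\qquad\text{and}\qquad[\tilde y,\tilde x]=\pm1 .
\]

On the subgroup $D_4^+$ of elements with $x^4=1$, the map $s$ is an $\mathfrak A_n$-invariant character with values in $\{\pm1\}$. In additive notation, $D_4^+$ is generated by the differences $e_i-e_j$ of basis vectors. The elements $e_i-e_j$, $e_j-e_m$, $e_m-e_i$ are permuted by a $3$-cycle and sum to zero. Hence $s(e_i-e_j)^3=1$, and the character is trivial.

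The fourth power map $D^+_{4N}\to D^+_N$ is onto. So $s$ descends to a splitting of the extension over $D^+_N$ whose image is normal. Dividing by this image shows that $\kappa_{4N}|_{M_N}$ is pulled back from $\mathfrak A_n$. By Step 1, this restriction is $\kappa_N$.

\smallskip
\textbf{Step 3: the class on $\mathfrak A_n$ is the spin class.}

Take $N$ even and divisible by every $d_i$. By Steps 1 and 2, there is a class $\beta\in H^2(\mathfrak A_n,\C^\times)$ of order at most two which pulls back both to $\kappa_\bd$ and to $\kappa_2$. If $n=3$, then $\beta$ and $w_{\mathfrak A_3}$ are both trivial. If $n\geq4$, then $w_{\mathfrak A_n}$ is the unique class of order two, by Schur's computation of the multiplier \cite{Sc}. So we only need to show that $\beta$ is nontrivial.

Consider the quadric $x_1^2+\cdots+x_n^2$, for which $\B_2\cong\op{Perf}\C$. Let $V$ be the Klein four-group permuting the first four variables. This is the regular representation of $V$, so $V$ is conjugate to
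\[
V'=\{\op{diag}(1,t_2,t_3,t_4,1,\dots,1)\mid t_j=\pm1,\ t_2t_3t_4=1\}.
\]
If $\beta$ were trivial, Proposition~\ref{prop: conj} would give $\B_2^V\cong\B_2^{V'}$.

The residue field generates $\B_2$ and is $V$-equivariant. Thus $\B_2^V$ is the derived category of representations of $V$, and its Grothendieck group has rank four. On the other hand, dividing $L$ by $\ell(V')$ imposes $\vec x_2=\vec x_3=\vec x_4$. Each remaining variable contributes a tensor factor $\op{Perf}\C$, so $\B_2^{V'}$ is the category of $\Z$-graded factorizations of $x_2^2+x_3^2+x_4^2$. This is the derived category of the even Clifford algebra $\op{Mat}_2(\C)$, whose Grothendieck group has rank one. Hence $\beta$ is nontrivial.
\end{proof}

Step 3 also shows that Theorem~\ref{thm: main} fails if the twists are removed.

\subsection{Pencils}

Let $d_i=n\geq5$. Write $\Pi=x_1\cdots x_n$ and
\[
X_\psi=\{F+\psi\Pi=0\}\subseteq\PP^{n-1},\qquad G=D^+/\langle J\rangle,\qquad\cZ_\psi=[X_\psi/G].
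\]
Suppose that $\Gamma$ contains $J$. Then $\overline\Gamma=\Gamma/\langle J\rangle$ acts on $\Db(\cZ_\psi)$, with $H$ acting by tensoring with characters of $G$, and $S$ by permutations. As in Proposition~\ref{prop: LGCY}, the $w_S$-twisted equivariant category is $\Db(Z_{\Gamma,\psi},w_S)$.

\begin{theorem}\label{thm: pencils}
Let $\Gamma,\Gamma'$ be conjugate admissible groups containing $J$. There is a $\zeta\in\mu_n$ such that $\Db(Z_{\Gamma,\psi},w_S)\cong\Db(Z_{\Gamma',\zeta\psi},w_{S'})$ for all but finitely many $\psi$.
\end{theorem}

\begin{proof}
The conjugation fixes $J$, and the classes $w_S,w_{S'}$ come from $\overline\Gamma,\overline{\Gamma'}$. So $\Psi$ induces an autoequivalence $\Psi_0$ of $\B^{\langle J\rangle}\cong\Db(\cZ_0)$ which intertwines the twisted actions of these two groups. By construction, $\Psi_0$ commutes with the action of the characters of $\langle J\rangle$. That action is the geometric action of $D/D^+$, which is generated by $r=\op{diag}(e^{2\pi i/n},1,\dots,1)$. Let $\cP_0$ be the kernel of $\Psi_0$. We deform it by the method of \cite{HMS}.

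\smallskip
\textbf{Step 1: the formal deformation.}

We have $\op{Ext}^j(\cP_0,\cP_0)=HH^j(\cZ_0)$. By Lemma~\ref{lem: HH} below, this vanishes for $j=1$, and for $j=2$ it is spanned by the Kodaira-Spencer class of the pencil on either factor.

Suppose that $\cP_0$ has been extended to $\cZ_\psi\times\cZ_{\phi(\psi)}$ modulo $\psi^m$, for some $\phi\in\psi\C[\psi]$. The obstruction to extending one step further lies in $\op{Ext}^2(\cP_0,\cP_0)$. Adding $t\psi^m$ to $\phi$ changes it by $t$ times the Kodaira-Spencer class of the second factor \cite{Li, HT}. So exactly one value of $t$ kills the obstruction, and this value is nonzero when $m=1$.

By induction and Grothendieck existence, we obtain $\phi\in\psi\C[[\psi]]$ with $\phi'(0)\neq0$ and a perfect complex $\cP$ over $\C[[\psi]]$. It defines an equivalence, because the cones of its unit and counit vanish on the closed fiber.

For $g\in\overline\Gamma$ with image $g'\in\overline{\Gamma'}$, the given isomorphism $\cP_0\circ g\cong g'\circ\cP_0$ extends to $\cP$, since $\op{Ext}^1$ vanishes. These extensions are multiplicative up to a cocycle with values in $1+\psi\C[[\psi]]$. That group is uniquely divisible, so the cocycle is a coboundary. Hence $\cP$ intertwines the twisted actions.

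\smallskip
\textbf{Step 2: $\phi(\psi)=\zeta\psi$.}

Let $\mathcal V$ be the $G$-invariant part of the primitive middle de Rham cohomology of the pencil, and let $\Omega=\sum(-1)^jx_j\,dx_1\cdots\widehat{dx_j}\cdots dx_n$. At $\psi=0$, a basis of $\mathcal V$ is
\[
\gamma_j=\op{Res}\frac{\Pi^j\Omega}{F^{j+1}},\qquad0\leq j\leq n-2 .
\]
These are eigenvectors of $r$ with distinct eigenvalues. Extend them to flat sections. Expanding in $\psi$ and reducing the order of the pole, the holomorphic form $\op{Res}\,\Omega/(F+\psi\Pi)$ becomes $\sum_j(-1)^j\varpi_j(\psi)\gamma_j$, where $\varpi_j\in\psi^j\C[[\psi^n]]$ and
\[
\varpi_j=\psi^j\big(1+a_j(-\psi/n)^n+\cdots\big),\qquad a_j=\frac{(j+1)^n\,j!}{(j+n)!}.
\]

Pull $\cP$ back to $X_\psi\times X_{\phi(\psi)}$. The component of its Mukai vector in $\mathcal V\otimes\phi^*\mathcal V$ is a flat map $T:\mathcal V\to\phi^*\mathcal V$. It sends the holomorphic form to a multiple $c(\psi)$ of the holomorphic form. We have $c(0)\neq0$, because $\Psi_0$, and pushforward and pullback along $X_0\to\cZ_0$, are all bijective on the one-dimensional extreme Hochschild homology group spanned by that form.

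At $\psi=0$ the map $T$ commutes with $r$. It is therefore diagonal in the flat basis, and there are constants $t_j$ with
\[
t_j\varpi_j(\psi)=c(\psi)\,\varpi_j(\phi(\psi)).
\]
Write $\varpi_0\varpi_2/\varpi_1^2=h(\psi^n)$. Since $h(0)=1$, we get $h(\phi^n)=h(\psi^n)$. Now $h'(0)$ is a nonzero multiple of $a_0+a_2-2a_1$, and this is positive because
\[
\frac{a_2}{a_1}=\frac{2\,(3/2)^n}{n+2}>2\qquad\text{for }n\geq5 .
\]
Hence $\phi^n=\psi^n$, so $\phi=\zeta\psi$ for some $\zeta\in\mu_n$.

\smallskip
\textbf{Step 3: specialization.}

The kernel $\cP$, its equivariant structure, and the property of being an equivalence descend to a finitely generated $\C[\psi]$-subalgebra of $\C[[\psi]]$. The spectrum of this algebra dominates the $\psi$-line, so its image omits only finitely many points. Specialize, and pass to twisted equivariant categories.
\end{proof}

\begin{lemma}\label{lem: HH}
We have $HH^1(\cZ_0)=0$, and $HH^2(\cZ_0)$ is one-dimensional, spanned by the Kodaira-Spencer class of the pencil.
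\end{lemma}

\begin{proof}
Use the orbifold Hochschild-Kostant-Rosenberg decomposition \cite{ACH}. Since $X_0$ is a Calabi-Yau hypersurface of dimension at least three, the untwisted sector contributes nothing in degree one and $H^1(T_{X_0})^G$ in degree two. A monomial of degree $n$ is $G$-invariant exactly when its exponents are all congruent modulo $n$. So this space, which is the invariant part of degree $n$ in the Jacobian ring, is spanned by $\Pi$.

A twisted sector begins in the degree equal to its codimension, which is at least two. The sectors of codimension two are the loci $X_0\cap\{x_i=x_j=0\}$, and they contribute their invariant canonical forms. Such a form transforms as a monomial of degree $n$ that involves exactly $n-2\geq3$ of the variables. No such monomial is invariant.
\end{proof}

\subsection{Birational Types}

Keep $d_i=n\geq5$. Let $A$ be an abelian group of odd order dividing $n$, and choose a decomposition $A=B\times S$. Index the variables by triples $(\chi,s,j)$, where $\chi$ is a character of $B$, $s\in S$, and $1\leq j\leq n/|A|$. Let $B$ act diagonally through $\chi$, and let $S$ translate $s$. Then
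\[
\Gamma_B=(\langle J\rangle\times B)\rtimes S
\]
is admissible. For every decomposition, $\C^n$ is the same multiple of the regular representation of $A$. So the groups $\Gamma_B$ are all conjugate.

\begin{theorem}\label{thm: birational}
The Calabi-Yau orbifolds $Z_{\Gamma_B}$ are all derived equivalent, and the birational class of $Z_{\Gamma_B}$ determines the group $S$. In particular, $A=(\Z/3)^r$ gives $r+1$ derived equivalent mirrors, no two of which are birational.
\end{theorem}

\begin{proof}
As $|S|$ is odd, $w_S$ is trivial, and Theorem~\ref{thm: main} gives the equivalences.

Put $H=\langle J\rangle\times B$ and $G_B=(H^T/\langle J\rangle)\rtimes S$, so that $Z_{\Gamma_B}=[X_0/G_B]$. The group $G_B$ preserves the holomorphic volume form. Call a divisorial valuation of $\C(X_0/G_B)$ \newterm{crepant} if this form has order zero along it. The Galois group of the maximal extension unramified at all crepant valuations is a birational invariant. We show that it is $S$.

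The prime divisors of $X_0/G_B$ are crepant, and $X_0$ is smooth and simply connected. By purity, the extension lies in $\C(X_0)$. Call an element of $G_B$ \newterm{junior} if it has age one at some fixed point. By \cite{IR}, the inertia group of a crepant valuation is generated by a junior element, and every junior element lies in such a group. So we must show that the junior elements generate $H^T/\langle J\rangle$.

Suppose first that $g\in G_B$ has image of order $m>1$ in $S$. It permutes the variables in $n/m$ cycles of length $m$, and on each cycle its eigenvalues form a coset of $\mu_m$. Its age at any fixed point of $\PP^{n-1}$ is therefore at least
\[
\frac nm\cdot\frac{m-1}2\geq2 .
\]
The direction normal to $X_0$ contributes less than one. Hence $g$ is not junior.

Now let $\chi_i$ be the character of $B$ on the $i$-th variable. In additive notation,
\[
H^T=\Big\{a\in(\Z/n)^n\ \Big|\ \sum a_i=0,\ \prod\chi_i^{a_i}=1\Big\}.
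\]
Consider the elements $e_i+e_j+(n-2)e_m$, where $\chi_i\chi_j=\chi_m^2$ and the indices are not all equal. They lie in $H^T$ and have age one along the nonempty locus $X_0\cap\{x_i=x_j=x_m=0\}$. We claim that they generate $H^T$.

Modulo these elements, the class of $e_i$ depends only on $\chi_i$, as one sees by taking $j=m$. Write this class as $v+\beta(\chi_i)$ with $\beta(1)=0$. Square roots of characters are unique, and the relations say that
\[
\beta(\chi)+\beta(\chi')=2\beta\big(\sqrt{\chi\chi'}\big)=\beta(\chi\chi')+\beta(1).
\]
So $\beta$ is a homomorphism. The class of $a\in H^T$ is then $(\sum a_i)v+\beta(\prod\chi_i^{a_i})=0$, which proves the claim.
\end{proof}

\subsection{An Example}

We close with a threefold for which the twist is present on one side only.

\begin{example}
Take the double octic
\[
X=\{x_1^8+x_2^8+x_3^8+x_4^8+x_5^2=0\}\subseteq\PP(1,1,1,1,4),
\]
and let $J=\op{diag}(e^{2\pi iq_j})_j$. Let $V$ and $V'$ be the two Klein four-groups from the proof of Proposition~\ref{prop: sign}. They are conjugate by the matrix
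\[
\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix}
\]
acting on the first four variables. Set $\Gamma=\langle J\rangle\times V$ and $\Gamma'=\langle J\rangle\times V'$.

The dual of $\langle J\rangle$ is $D^+$, which has order $1024$. Thus $Z_\Gamma$ is the quotient of $X$ by the non-abelian group $(D^+/\langle J\rangle)\rtimes V$ of order $512$. The group $\Gamma'$ is diagonal, and $Z_{\Gamma'}$ is the Greene-Plesser quotient of $X$ by
\[
\{t\in D^+\mid t_2^4=t_3^4=t_4^4\}/\langle J\rangle,
\]
which is abelian of order $32$. The preimage of $V$ in the spin group is the quaternion group, so $w_V$ is the nontrivial class in $H^2(V,\C^\times)$. Theorem~\ref{thm: main} gives
\[
\Db(Z_\Gamma,w_V)\cong\Db(Z_{\Gamma'}).
\]
A non-abelian orbifold with discrete torsion is thus derived equivalent to an untwisted toric hypersurface.
\end{example}

\end{document}
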